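# A short proof of the Bhatwadekar–Keshari–Das theorem on Nori's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a regular domain essentially of finite type over a field, $I\subset A[T]$ an ideal, and $P$ a projective $A$-module of rank at least $\dim A[T]-\operatorname{ht}I+2$. We prove directly that every surjection $P[T]\to I/I^2T$ lifts to a surjection $P[T]\to I$. Beyond textbook commutative algebra, the only input is Lindel's theorem on projective modules over polynomial rings. The ground field may be finite.

## 1. Introduction

**Theorem.** *Let $A$ be a regular domain essentially of finite type over a field $k$. Let $I\subset A[T]$ be an ideal and $P$ a projective $A$-module of rank $n\ge \dim A[T]-\operatorname{ht}I+2$. Then every surjection $P[T]\to I/I^2T$ lifts to a surjection $P[T]\to I$.*

**Previous results.** The question is due to Nori (appendix to [M2]).

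- Mandal [M2] treated ideals containing a monic polynomial.
- Mandal and Varma [MV] treated the local case.
- Bhatwadekar and Sridharan [BS] treated smooth affine $A$ with $\operatorname{ht}I=n=\dim A\ge3$.
- Bhatwadekar and Keshari [BK, 4.13] proved the Theorem for $\operatorname{ht}I=n$ and $k$ infinite and perfect. Das removed perfectness (see [DK, §1]).
- Das and Keshari [DK, Theorem 3.6] proved the Theorem for all $I$ and infinite $k$.

The proof in [DK] deduces the general case from [BK, 4.13], using a moving lemma, a subtraction principle and two results on inverting monic polynomials. The proof of [BK, 4.13] in turn needs its own subtraction and monic inversion principles, a local–global principle, and the theorem of [MV]. I know of no shorter route in the literature. Recent papers such as [BD] and [J] quote [BK, 4.13] as a black box.

**What is new.** We prove the whole Theorem, including the case of [BK], from three short lemmas. None of the results listed above is used. The proof needs no local case, no inversion of monic polynomials, no transvections or cancellation theorems, and no case distinction on $\operatorname{ht}I$. It works over finite fields. Section 4, which is not needed for the Theorem, extends it to all finite-dimensional regular domains containing a field.

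**The idea.** A general lift of the given map vanishes on $V(I)$ and on a residual scheme $V(K)$ that misses $T=0$. We slide $V(K)$ to the empty set along a family of curves with a new parameter $Y$. The family is cut out by equations of the diagonal, and it is well behaved only near the diagonal, say where a function $\varepsilon$ is invertible. The substitution $T\mapsto\varepsilon T$ confines the whole motion to this open set, because $V(K)$ misses $T=0$. The result is an ideal containing a polynomial monic in $Y$, and one patching then removes $V(K)$.

**Borrowed ideas.** Lemma 1 is a form of the general position theorem of Eisenbud–Evans [EE] and Plumstead [Pl]. Lemma 2 uses Quillen's splitting trick [Q2]. Lemma 3 is in the spirit of the presentation lemmas of Quillen [Q1], Lindel [L], Gabber [G] and Ojanguren–Panin [OP], but it works along a closed set of positive dimension. Step 1 below is the reduction [BS, 3.5]. Step 2 uses the customary residual ideal and Mohan Kumar's passage to the prime field (see [L]). Step 4 follows the method of Mandal [M1, M2] and Mandal–Sridharan [MS]. All of these are proved here.

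**The result we quote** is the following.

> **Lindel's theorem** [L]. If $S$ is a regular ring essentially of finite type over a field, then every finitely generated projective $S[X]$-module is extended from $S$.

**Conventions.** Rings are commutative and Noetherian, and projective modules are finitely generated. The unit ideal has infinite height.

A *form* on a projective $S$-module $Q$ is a linear map $\alpha:Q\to S$, and $(\alpha)$ denotes its image. A form *over* an $S$-algebra $S'$ is a form on $Q\otimes_SS'$. We write $\alpha\equiv\beta \bmod \mathfrak k$ if $(\alpha-\beta)\subset\mathfrak k$. By projectivity, a change of $\alpha$ modulo $\mathfrak k$ made over a quotient ring lifts to a change modulo $\mathfrak k$ over $S$.

We use two standard facts.

**(N)** If $(\alpha)+\mathfrak a^2=\mathfrak a$, then $(\alpha)_{\mathfrak p}=\mathfrak a_{\mathfrak p}$ for every prime $\mathfrak p\supset\mathfrak a$. This is Nakayama's lemma.

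**(H)** For an ideal $\mathfrak a\subset S[T]$, we have $\operatorname{ht}(\mathfrak a\cap S)\ge\operatorname{ht}\mathfrak a-1$.

## 2. Three lemmas

**Lemma 1 (general position).** *Let $\alpha$ be a form on a projective $S$-module $Q$ of rank $m$, and let $\mathfrak k,\mathfrak j\subset S$ be ideals. After changing $\alpha$ modulo $\mathfrak k$, every prime $\mathfrak p$ containing $(\alpha)$ but not $\mathfrak k$ satisfies $\operatorname{ht}\mathfrak p\ge m$, and also $\operatorname{ht}(\mathfrak p/\mathfrak j)\ge m$ if $\mathfrak p\supset\mathfrak j$.*

*Proof.* Cover $\operatorname{Spec}S\setminus V(\mathfrak k)$ by open sets $D(c_1),\dots,D(c_q)$ with $c_i\in\mathfrak k$ and $Q_{c_i}$ free. Do this so that an initial segment of the list has union $\operatorname{Spec}S\setminus V(\mathfrak{kj})$. The sets
$$X_i=D(c_i)\cap V(c_1,\dots,c_{i-1})$$
partition $\operatorname{Spec}S\setminus V(\mathfrak k)$, and each is contained in or disjoint from $V(\mathfrak j)$. So it suffices to give the zeros of $\alpha$ codimension at least $m$ in each $X_i$.

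Changing $\alpha$ modulo $c_i$ does not affect its zeros on $X_{i+1},\dots,X_q$. We may therefore treat $i=q,\dots,1$ in turn.

Choose $\beta_1,\dots,\beta_m\in c_iQ^*$ forming a basis over $S_{c_i}$, and write $\alpha=\sum a_l\beta_l$ there. Choose $s_1,\dots,s_m\in S$ successively so that $a_l+s_l$ vanishes at no generic point of $X_i\cap V(a_1+s_1,\dots,a_{l-1}+s_{l-1})$. This is possible by prime avoidance: take $s_l$ to vanish at exactly those generic points where $a_l$ does not. Replace $\alpha$ by $\alpha+\sum s_l\beta_l$. ∎

The case $\mathfrak k=S$ gives **Serre's splitting theorem**: if $\mathfrak j$ lies in the Jacobson radical and $m>\dim S/\mathfrak j$, then $Q$ has a surjective form, so $Q\cong Q'\oplus S$.

**Lemma 2 (patching).** *Let $S$ be a regular domain essentially of finite type over a field, let $a+b=1$ in $S$, and let $F_0$ be a form on a projective $S$-module $Q$. Let $F$ be a form over $S_b[X]$ with $F(0)=F_0$ and $a\in(F)$. Then there is a form $G$ over $S[X]$ with $G(0)=F_0$ such that*

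- *over $S_a[X]$, we have $(G)=(F_0)$;*
- *over $S_b[X]$, we have $(G)=(F)$ and $G\equiv F\bmod aX$.*

*Proof.* We may assume $ab\neq0$. Over $S_{ab}[X]$ the form $F$ is surjective, and its kernel is extended by Lindel's theorem. Hence $F\sigma=F_0$ for some automorphism $\sigma(X)$ of $Q_{ab}[X]$. Replacing $\sigma$ by $\sigma\,\sigma(0)^{-1}$, we may assume $\sigma(0)=1$.

For large $N$, choose $u\in a^NS$ with $u-1\in b^NS$, and put
$$\sigma_1=\sigma(uX),\qquad \sigma_2=\sigma(X)^{-1}\sigma(uX).$$
The factor $u$ clears the powers of $a$ from the denominators of $\sigma_1^{\pm1}$. So $\sigma_1$ is an automorphism over $S_b[X]$, and $\sigma_1\equiv1\bmod aX$.

Next, $\sigma(X)^{-1}\sigma((1+Z)X)$ and its inverse are congruent to $1$ modulo $Z$. Setting $Z=u-1$ clears the powers of $b$, so $\sigma_2$ is an automorphism over $S_a[X]$.

The forms $F\sigma_1$ and $F_0\sigma_2$ agree over $S_{ab}[X]$. They glue to the required $G$. ∎

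**Lemma 3 (a family of curves).** *Let $B$ be a smooth domain over a field $k_0$, and let $A$ be a $B$-algebra of dimension $d$. Let $J$ be an ideal in the Jacobson radical of $A$, and $\mathfrak b$ a proper ideal of $B$. Suppose that*
$$\dim A/J\le r,\qquad \operatorname{ht}\mathfrak b>r,\qquad \operatorname{ht}\mathfrak bA>r .$$
*Let $\mathfrak d$ be the kernel of the multiplication map $\pi:A\otimes_{k_0}B\to A$, and put $\theta(x)=1\otimes x$ for $x\in B$.*

*Then there are an element $t\in\mathfrak d$ and a quotient $E$ of $A\otimes_{k_0}B$ by an ideal contained in $\mathfrak d$ such that, with $\Lambda=E/\theta(\mathfrak b)E$:*

*(a) the map $A[Y]\to E$, $Y\mapsto t$, is étale at all primes containing $\mathfrak d$;*

*(b) $\Lambda$ is finite over $A$, $\ \dim\Lambda\le d-r$, and $t\Lambda=\mathfrak d\Lambda$;*

*(c) some $\eta\in1+\mathfrak d$ lies in every prime of $\Lambda$ that contains $J$ but not $\mathfrak d$.*

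*Proof.* Put $e=\dim B-r-1$, so that $e\ge\dim B/\mathfrak b$. The $A$-module $\mathfrak d/\mathfrak d^2=A\otimes_B\Omega_{B/k_0}$ is projective of rank $\dim B$. By Serre's splitting theorem it is $A^e\oplus Q\oplus A$ with $Q$ of rank $r$.

Lift this decomposition to elements $g_1,\dots,g_e\in\mathfrak d$, a form $\gamma$ on $Q$ over $A\otimes B$ with values in $\mathfrak d$, and an element $t\in\mathfrak d$. Put
$$E=(A\otimes B)/(g_1,\dots,g_e,\gamma).$$
Locally on $A$, the coordinates $(g,\gamma,t)$ define a map from $\operatorname{Spec}(A\otimes B)$ to affine space over $A$. This map is étale along $V(\mathfrak d)$ by the Jacobian criterion. Base change to the last coordinate axis gives (a). Since this holds for any choice of lifts, we are free to change $g,\gamma,t$ modulo $\mathfrak d^2$.

*Choice of $g$.* By Noether normalization, $B/\mathfrak b$ is finite over $k_0[w_1,\dots,w_e]$ for some $w_i\in B$. Put $v_i=1\otimes w_i-w_i\otimes1\in\mathfrak d$. Then $A\otimes (B/\mathfrak b)$ is generated as an $A[v_1,\dots,v_e]$-module by finitely many elements $s_j$.

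Write $g_is_j=\sum_l c_{ijl}(v)s_l$, where the $c_{ijl}$ are polynomials over $A$. Take $N\ge2$ larger than all their total degrees, and replace $g_i$ by $g_i+v_i^N$. In the ring
$$S=\big(A\otimes (B/\mathfrak b)\big)/(g_1,\dots,g_e),$$
any product $v^\mu s_j$ with some $\mu_i\ge N$ is now an $A$-linear combination of such products of smaller degree. So $S$ is finite over $A$. In particular $\dim S\le d$ and $\dim S/JS\le r$.

*Choice of $\gamma$.* Apply Lemma 1 to $\gamma$ over $S$, with $\mathfrak k=\mathfrak d^2S$ and $\mathfrak j=JS$. Then a prime of $\Lambda=S/(\gamma)$ not containing $\mathfrak d$ has coheight at most $d-r$. The same bound holds for the other primes, since $\Lambda/\mathfrak d\Lambda=A/\mathfrak bA$. So $\dim\Lambda\le d-r$.

The primes of $\Lambda$ containing $J$ but not $\mathfrak d$ have height at least $r$ in $S/JS$, so they are all maximal. They are therefore also minimal over $J\Lambda$, and so finite in number. Choose $\eta\in1+\mathfrak d^2$ lying in all of them. This gives (c).

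*Choice of $t$.* Replace $t$ by $\eta t+1-\eta$. Every maximal ideal of $\Lambda$ contains $J$. At those not containing $\mathfrak d$, the element $t$ is now a unit. At the others, $t$ generates $\mathfrak d\Lambda$ by (N). Hence $t\Lambda=\mathfrak d\Lambda$. ∎

## 3. Proof of the Theorem

Put $R=A[T]$, $J=I\cap A$ and $d=\dim A$. Lift the given surjection to a form $\varphi$ on $P[T]$, so that
$$(\varphi)+I^2T=I .$$
We need a form $\Phi\equiv\varphi\bmod I^2T$ with $(\Phi)=I$.

Note that $(\varphi(0))=I(0)$. If $I=R$, take $\Phi=\varphi(0)$. Otherwise $\operatorname{ht}I\le n$ by (N) and Krull's theorem. The hypothesis $n+\operatorname{ht}I\ge d+3$ and (H) then give
$$d\le 2n-3,\qquad \dim A/J\le n-2. \tag{1}$$
These are the only numerical facts we use.

### Step 1. We may assume that $J$ lies in the Jacobson radical

The inequalities (1) persist over $A_{1+J}$, whose Jacobson radical contains $J$. Suppose the problem has a solution $F$ over $A_{1+J}[T]$. Then $F$ is already a solution over $A_b[T]$ for some $b=1-a$ with $a\in J$. Since $1-a$ divides $1-a^2$, we may take $a\in J^2$.

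Apply Lemma 2 with $F_0=\varphi(0)$. The resulting form $G$ is a solution over $A_b[T]$, because $aT\in I^2T$. It is a solution over $A_a[T]$, because there $I$ and $(\varphi(0))$ are the unit ideal and $G(0)=\varphi(0)$. So $G$ is a solution over $A[T]$.

From now on, $J$ lies in the Jacobson radical of $A$.

### Step 2. The residual ideal $K$

*Every finite subset of $A$ lies in a subring $B$ that is smooth over the prime field $k_0$ and over which $A$ is flat.* Indeed, since regular loci are open, $A$ is a localization of a regular affine $k$-domain containing the subset. Write this domain as $A_1\otimes_{k_1}k$, where $k_1\subset k$ is a finitely generated field and $A_1$ is an affine $k_1$-domain containing the subset. Then $A_1$ is regular by faithfully flat descent. So $A_1$ is in turn a localization of a regular affine $k_0$-domain $B$ containing the subset, and $B$ is smooth because $k_0$ is perfect.

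Choose $B$ large enough that $P,J,I,\varphi$ are extended from objects $P_0,J_0,I_0,\varphi_0$ over $B$ or $B[T]$, with $(\varphi_0)+I_0^2T=I_0$. Apply Lemma 1 to $\varphi_0$, with $\mathfrak k=I_0^2T$ and $\mathfrak j=J_0B[T]$. This changes $\varphi$ only modulo $I^2T$.

The module $M=I_0/(\varphi_0)$ satisfies $M=I_0TM$, hence $M=I_0^2TM$. So it is killed by $1-c$ for some $c\in I_0^2T$. Put
$$K_0=(\varphi_0)+(1-c),\qquad K=K_0R,\qquad \mathfrak b=K_0\cap B.$$
Then $K_0$ is comaximal with $I_0^2T$, and $I_0K_0\subset(\varphi_0)\subset I_0\cap K_0$. Therefore
$$(\varphi_0)=I_0K_0,\qquad (\varphi_0)+K_0^2=K_0 . \tag{2}$$
If $K=R$ we are done, so assume $K\ne R$.

By Lemma 1, both $K_0$ and its image in $(B/J_0)[T]$ have height at least $n$. Flat extension does not lower heights, and $\dim (A/J)[T]\le n-1$. Together with (H), this gives
$$K+JR=R,\qquad \operatorname{ht}\mathfrak b\ge n-1,\qquad \operatorname{ht}\mathfrak bA\ge n-1. \tag{3}$$

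### Step 3. A finite homotopy from $K$ to the unit ideal

**Claim.** *There are an ideal $L\subset R[Y]$ and a form $F$ on $P$ over $R[Y]$ such that, with $\mathfrak l=L\cap R$:*

*(i) $L$ contains a monic polynomial in $Y$, $\ L(0)=K$, and $L(1)=R$;*

*(ii) $\mathfrak l+I^2T=R$ and $\dim R/\mathfrak l\le n-2$;*

*(iii) $(F)+L^2=L$ and $F(0)=\varphi$.*

Here and in Step 4, evaluation refers to the variable $Y$.

Apply Lemma 3 with $r=n-2$, and write $\mathfrak d$ also for its image in $E$. Both $P\otimes_AE$ and $P_0\otimes_{B,\theta}E$ reduce to $P$ modulo $\mathfrak d$. Lift the identity of $P$ to a map
$$\lambda:P\otimes_AE\to P_0\otimes_{B,\theta}E.$$
Choose $\varepsilon\in1+\mathfrak d$ such that

- $E_\varepsilon$ is étale over $A[Y]$, and $\lambda$ is surjective over $E_\varepsilon$;
- $\varepsilon\Lambda$ lies in the image of $A[Y]$;
- $\varepsilon$ is divisible by $\eta(1-t)$.

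Each condition passes to multiples, so it suffices to meet them separately. The first can be met by (a) and Nakayama's lemma. For the second, (b) gives $\Lambda=A\cdot1+t\Lambda$. So the cokernel of $A[Y]\to\Lambda$ is a finite $A[Y]$-module on which $Y$ acts surjectively, and it is killed by an element of $1+YA[Y]$.

Now extend $\theta$ to
$$\Theta:B[T]\to E[T],\qquad T\mapsto\varepsilon T,$$
and put
$$\widetilde L=\Theta(K_0)E[T],\qquad C=E[T]/\widetilde L.$$
Extend $\pi$ to $E[T]\to R$ by $T\mapsto T$. Then $\pi\Theta$ is the natural map $B[T]\to R$, so $\pi(\widetilde L)=K$.

Since $\mathfrak b\subset K_0$, the ring $C$ is a quotient of $\Lambda[T]$, and hence is finite over $R$. Since $\widetilde L$ contains $\Theta(1-c)\in1+\varepsilon TE[T]$, **both $\varepsilon$ and $T$ are units in $C$**. Thus $C=\varepsilon C$, and the second condition on $\varepsilon$ shows that the map $R[Y]\to C$, $Y\mapsto t$, is surjective. Let $L$ be its kernel.

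*Proof of (i).* The ideal $L$ contains a monic polynomial because $C$ is finite over $R$. We have $L(0)=K$ because $C/tC=C/\mathfrak dC=R/K$. We have $L(1)=R$ because $1-t$ divides $\varepsilon$, and so is a unit in $C$.

*Proof of (ii).* A prime of $C$ containing $J$ cannot contain the unit $\eta$. By (c) it would therefore contain $\mathfrak d$, contradicting $K+JR=R$. Hence $JC=C$.

It follows that no prime of $C$ lies over a maximal ideal of $\Lambda$. Moreover, the nonempty fibres of $\operatorname{Spec}C\to\operatorname{Spec}\Lambda$ have dimension zero, since $\widetilde L$ contains a polynomial in $T$ with constant term $1$. So by (b) and (1),
$$\dim C\le\dim\Lambda-1\le d-n+1\le n-2 .$$
As $C$ is a finite extension of $R/\mathfrak l$ and $J^2TC=C$, assertion (ii) follows.

*Proof of (iii).* Put $W=E_\varepsilon[T]$, an étale $R[Y]$-algebra. The map $W/LW\to C$ is a retraction of an étale $C$-algebra, so its kernel is generated by an idempotent. Thus $LW$ and $\widetilde LW$ agree near $\operatorname{Spec}C$, and flatness gives
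$$L/L^2=L\otimes_{R[Y]}C= LW\otimes_WC=\widetilde L/\widetilde L^2 .$$

Consider the form $\widetilde\varphi=\Theta(\varphi_0)\circ\lambda$ on $P$ over $E[T]$. It generates $\widetilde L/\widetilde L^2$, by (2) and because $\lambda$ is surjective over $C$. So there is a form $F$ over $R[Y]$ with $(F)+L^2=L$ and $F\equiv\widetilde\varphi\bmod\widetilde L^2$.

Applying $\pi$ gives $F(0)\equiv\varphi\bmod K^2$. Since $L^2$ maps onto $K^2$, we can change $F$ modulo $L^2$ so that $F(0)=\varphi$. This proves the Claim.

### Step 4. Removing $K$

By Serre's splitting theorem, $P=P'\oplus A$. Write $F=(F',f)$ accordingly. Add $Y^Nh^2$ to $f$, with $h\in L$ monic and $N$ large, so that $f$ becomes monic. Then $S=R[Y]/(f)$ is finite over $R$, and
$$\dim S/\mathfrak lS\le n-2<\operatorname{rank}P'.$$
Apply Lemma 1 to $F'$ over $S$, with $\mathfrak k=L^2YS$ and $\mathfrak j=\mathfrak lS$. Both changes preserve (iii).

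Now every prime of $R[Y]$ containing $(F)$ and $\mathfrak l$ contains $L$ or $Y$. If it contains $Y$, then it contains $(\varphi)=IK$. By (ii) it does not contain $I$, so it contains $(K,Y)\supset L$. Thus it contains $L$ in either case.

By (N), the module $L/(F)$ therefore vanishes at every prime containing $\mathfrak l$. It is finite over $R$ because $f$ is monic. So it is killed by some $b\in1+\mathfrak l$. By (ii), after passing to a multiple we may assume $b\in I^2T$. Put $a=1-b\in\mathfrak l$.

Over $R_b[Y]$ we have $(F)=L\ni a$. Lemma 2, applied to the ring $R$ with $F_0=\varphi$, gives a form $G$ over $R[Y]$. Put
$$\Phi=G(b).$$
Then $\Phi\equiv G(0)=\varphi\bmod I^2T$. It remains to check that $(\Phi)=I$.

- Over $R_a$ we have $(\Phi)=(\varphi)=IK=I$, because $a\in\mathfrak l\subset K$.
- Over $R_b$ we have $(\Phi)=L(b)$. This ideal contains $a$ and agrees with $L(1)=R$ modulo $a$, so it is the unit ideal. So is $IR_b$, because $b\in I$.

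Hence $(\Phi)=I$, and the Theorem is proved. ∎

## 4. Complement: regular domains containing a field

**Proposition.** *The Theorem holds for every regular domain $A$ of finite dimension that contains a field.*

*Proof.* By Popescu's theorem [Po], every regular ring containing a field is a filtered colimit of smooth algebras over the prime field $k_0$. So Lindel's theorem and Lemma 2 hold for such rings. Only Step 2 needs a change, because the maps $B\to A$ need not be flat.

Apply Lemma 1 over $R$ itself, with $\mathfrak k=I^2T$ and $\mathfrak j=JR$. As in Step 2 we obtain $c$ and $K$, now with $\operatorname{ht}K\ge n$ and $K+JR=R$. Descend the data and the relations (2) to a smooth $k_0$-domain $B$ mapping to $A$. Choose $B$ so that $K_0$ contains an ideal $\mathfrak b\subset B$ with $\mathfrak bA=K\cap A$. By (H), $\operatorname{ht}\mathfrak bA\ge n-1$. It remains to arrange that $\operatorname{ht}\mathfrak b\ge n-1$.

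Let $\mathfrak q$ be a minimal prime of $\mathfrak b$ with $\mathfrak qA\ne A$, and let $\mathfrak p$ be a minimal prime of $\mathfrak qA$. We use Serre's reduction to the diagonal. The local ring of $A\otimes_{k_0}(B/\mathfrak q)$ at the point $\mathfrak p$ of the diagonal is flat over $A_{\mathfrak p}$, and has dimension $\operatorname{ht}\mathfrak p+\dim B/\mathfrak q$. In this local ring the diagonal ideal has $\dim B$ generators and an Artinian quotient. Krull's theorem gives
$$\operatorname{ht}\mathfrak q=\dim B-\dim B/\mathfrak q\ge\operatorname{ht}\mathfrak p\ge n-1.$$

Let $(x_1,\dots,x_s)$ be the product of the remaining minimal primes of $\mathfrak b$. It generates the unit ideal of $A$. So $B\to A$ factors through the domain
$$B'=B[Z_1,\dots,Z_s]\big/\big(\textstyle\sum x_iZ_i-1\big),$$
which is smooth over $B$, and $\operatorname{ht}\mathfrak bB'\ge n-1$. Replace $B$ by $B'$. Now (2) and (3) hold, and Steps 3 and 4 apply unchanged. ∎
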